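# The exact rate of spectral convergence of graph Laplacians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the graph Laplacian with bandwidth $\varepsilon$ on $n$ random points of a closed $d$-dimensional manifold. The best known convergence rate for its eigenvalues and eigenvectors is $n^{-2/(d+4)}$. For $d\ge3$ we prove the bound $\varepsilon^2+(n\varepsilon^d)^{-1}$, down to the connectivity scale. This gives the rate $n^{-2/(d+2)}$, which we show is optimal. Up to a logarithm, the same rate holds in the sup norm. We identify the leading terms of the eigenvalue error, including a negative bias inversely proportional to the degree. We also prove the central limit theorem for simple eigenvalues whenever $\varepsilon\to0$ and $n\varepsilon^d/\log n\to\infty$. This contains a conjecture of Li, García Trillos, Li and Suchan.

## 1. Introduction

### 1.1 Setting

Let $M$ be a smooth, compact, connected submanifold of Euclidean space, without boundary, of dimension $d\ge1$. Let $X_1,\dots,X_n$ be independent with law $\mu=\rho\,dx$, where $\rho\in C^{2,\alpha}(M)$ is positive and $\alpha>0$. Write $\mu_n$ for the empirical measure and $\nu=\mu_n-\mu$.

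Let $\eta:[0,\infty)\to[0,\infty)$ be nonincreasing, vanish on $(1,\infty)$, and satisfy $\int_{\mathbb R^d}\eta(|v|)v_1^2\,dv=2$. Indicator kernels are allowed. Put $w(x,y)=\varepsilon^{-d}\eta(|x-y|/\varepsilon)$. The graph Laplacian and its limit are
$$L_nf(x)=\frac1{n\varepsilon^2}\sum_jw(x,X_j)\big(f(x)-f(X_j)\big),\qquad \mathcal Lf=-\rho^{-1}\operatorname{div}(\rho^2\nabla f).$$
Their eigenvalues are $\hat\lambda_1\le\hat\lambda_2\le\cdots$ and $0=\lambda_1<\lambda_2\le\cdots$. The eigenvectors $\hat u_l$ of $L_n$ are orthonormal in $L^2(\mu_n)$. Eigenfunctions of $\mathcal L$ are normalized in $L^2(\mu)$.

The typical degree is of order
$$m=n\varepsilon^d.$$
Call a bandwidth sequence *admissible* if $\varepsilon\to0$ and $m/\log n\to\infty$.

### 1.2 Previous results

The convergence of this spectrum underlies Laplacian eigenmaps and spectral clustering, and its study goes back to Belkin and Niyogi [BN]. Up to logarithms, the following rates are known.

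| Source | Rate | Quantity |
|---|---|---|
| García Trillos, Gerlach, Hein, Slepčev [GGHS] | $n^{-1/(2d)}$ | eigenvalues |
| Calder, García Trillos [CG] | $n^{-1/(d+4)}$ | eigenvalues, eigenvectors in $L^2$ |
| Calder, García Trillos, Lewicka [CGL] | $n^{-1/(d+4)}$ | eigenvectors in sup and Lipschitz norms |
| Wormell, Reich [WR] | $n^{-2/(d+8)+o(1)}$ | sup norm (diffusion maps, flat torus) |
| Cheng, Wu [CW] | $n^{-2/(d+4)}$ | eigenvalues (Gaussian kernel) |
| García Trillos, Li, Venkatraman [GLV] | $n^{-2/(d+4)}$ | eigenvalues, eigenvectors in $L^2$ and $H^1$ |

The rate in [GLV] is minimax for a loss that includes the $H^1$ error. That paper asks for the optimal rates at intermediate bandwidths.

Divol [D] removed the logarithms for a normalized variant, proving a stochastic error $O(m^{-1/2})$ on very general spaces. He expects the $L^2$ fluctuation of eigenvectors to be of the smaller order $\varepsilon m^{-1/2}$, and leaves this open. Armstrong and Venkatraman [AV] obtained optimal rates in a different regime, namely homogeneous Euclidean Poisson clouds of bounded mean degree.

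Li, García Trillos, Li and Suchan [LGLS] proved that $\sqrt n(\hat\lambda_l-\mathbb E\hat\lambda_l)$ is asymptotically normal when $\lambda_l$ is simple and $n\varepsilon^{d+4}\gg\log^2n$. They conjectured that $n\varepsilon^{d+2}\gg\log^2n$ suffices. They also posed two problems: to extend [CGL] to that range, and to reach the connectivity scale, with a view to centering at $\lambda_l$ when $d\le3$. Bae and Polonik [BP] obtained first-order expansions for a normalized Gaussian Laplacian, with a remainder of order $(n\varepsilon^{d+4})^{-1}$ up to logarithms.

### 1.3 New results

Let $\theta=\varepsilon^{1-d/2}$ if $d\ge3$, $\theta=\sqrt{\log(1/\varepsilon)}$ if $d=2$, and $\theta=1$ if $d=1$. Put
$$\tau=\theta/\sqrt n,\qquad \mathcal E=\varepsilon^2+m^{-1}+\tau .$$
For small $\varepsilon$ we have $\max(n^{-1/2},\varepsilon m^{-1/2})\le\tau\le(\varepsilon/m)^{1/2}$. For $d\ge3$ we have $\tau=\varepsilon m^{-1/2}$, so $\mathcal E\asymp\varepsilon^2+m^{-1}$.

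**Theorem 1 (upper bounds).** Fix $l\ge2$, $p\in[2,\infty)$ and $\kappa>0$. There is a constant $C$ with the following property. If $n\ge 2$, $\varepsilon\le1/C$ and $m\ge C\log n$, then there is a random normalized eigenfunction $u$ for $\lambda_l$ such that $e=\hat u_l-u$ satisfies the bounds below. Each left side is measured in $L^p(\mathbb P)$.

- (a) $|\hat\lambda_l-\lambda_l|\le C(\varepsilon^2+m^{-1}+n^{-1/2})$.
- (b) $\|e\|_{L^p(\mu_n)}\le C\mathcal E$.
- (c) $\max_i|e(X_i)|\le C(\mathcal E+\tau\sqrt{\log n})$.
- (d) $\max_{|X_i-X_j|\le\varepsilon}\varepsilon^{-1}|e(X_i)-e(X_j)|\le C\big(\sqrt{\log n/m}+\varepsilon^{-\kappa}(\varepsilon^2+m^{-1})\big)$.

For $d\ge3$, the choice $\varepsilon=n^{-1/(d+2)}$ gives the rate $n^{-2/(d+2)}$ in (a) and (b). The choice $\varepsilon=(\log n/n)^{1/(d+2)}$ gives $(\log n/n)^{2/(d+2)}$ in (c). For $d\le2$, the eigenvalues attain the rate $n^{-1/2}$.

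To describe the leading terms, define the symbol $s$ and a constant $\beta$ by
$$s(\omega)=\int_{\mathbb R^d}\eta(|v|)(1-\cos\omega\cdot v)\,dv,\qquad \beta=\frac1{d(2\pi)^d}\int_{\mathbb R^d}\frac{|\nabla s|^2}{s}\,d\omega .$$
Since $s\asymp\min(1,|\omega|^2)$, $|\nabla s|\le C|\omega|$ and $\nabla s\in L^2$, we have $0<\beta<\infty$.

For $(z,v)\in TM$ write $\partial^ku=\frac{d^k}{dt^k}u(\exp_ztv)|_{t=0}$. With $\mathrm{II}$ the second fundamental form, set
$$W=\tfrac16\rho\,\partial^2\rho-\tfrac1{12}(\partial\rho)^2-\tfrac1{12}\rho^2\operatorname{Ric}(v,v)+\tfrac{d+4}{48}\rho^2|\mathrm{II}(v,v)|^2/|v|^2,$$
$$\mathcal A(u,\phi)=\int_{TM}\eta(|v|)\Big(W\,\partial u\,\partial\phi-\tfrac1{24}\rho^2\,\partial^2u\,\partial^2\phi\Big)dv\,dz,$$
$$\mathcal B(u,\phi)=\int\nabla u\cdot\nabla\phi\,d\mu,\qquad \Phi_{u,\phi}=2\rho\nabla u\cdot\nabla\phi-\lambda u\phi .$$
Here $\lambda>0$ is a fixed eigenvalue. Its eigenspace is $\mathcal V$, and $I=\{l:\lambda_l=\lambda\}$.

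**Theorem 2 (expansion).** Along any admissible sequence, the numbers $\hat\lambda_l-\lambda$, $l\in I$, agree up to $o_{\mathbb P}(\varepsilon^2+m^{-1})$ with the ordered eigenvalues of the form
$$\mathcal H(u,\phi)=\varepsilon^2\mathcal A(u,\phi)-\frac\beta m\mathcal B(u,\phi)+\int\Phi_{u,\phi}\,d\nu\qquad\text{on }\mathcal V .$$
If also $m\varepsilon^4\to0$, then $m\langle L_ne,e\rangle_{\mu_n}-\beta\mathcal B(u,u)\to0$ in probability.

The last statement says that in this regime the $H^1$ error has exact order $m^{-1/2}$, which is consistent with the minimax bound of [GLV].

**Theorem 3 (optimality).** Consider any admissible sequence.

1. For every $(M,\rho,\eta)$ and all but finitely many $l$, there is $c>0$ such that
$$\lambda_l-\hat\lambda_l\ge c(\varepsilon^2+m^{-1})\ge c\,n^{-2/(d+2)}$$
with probability tending to one if $d\ge3$, and with probability eventually bounded away from zero if $d=2$.
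2. Let $d\ge3$. Suppose $M$ has two open subsets, each contained in an affine $d$-plane, on which $\rho$ takes two different constant values. Then for every $l\ge2$ there is $c>0$ such that, with probability tending to one, $\|\hat u_l-u\|_{L^2(\mu_n)}\ge c(\varepsilon^2+m^{-1})$ for all normalized eigenfunctions $u$ for $\lambda_l$.

**Theorem 4 (central limit theorem).** Let $\lambda=\lambda_l>0$ be simple, with normalized eigenfunction $u$. Along any admissible sequence,
$$\sqrt n\Big(\hat\lambda_l-\mathbb E\hat\lambda_l-\int\Phi_{u,u}\,d\nu\Big)\to0\quad\text{in }L^2(\mathbb P).$$
In particular, $\sqrt n(\hat\lambda_l-\mathbb E\hat\lambda_l)\Rightarrow\mathcal N(0,\operatorname{Var}_\mu\Phi_{u,u})$.

Theorem 2 also decides the centering question in the window $\varepsilon\ll n^{-1/4}$ proposed in [LGLS]. For $d=2,3$ one has $\sqrt n(\hat\lambda_l-\lambda_l)\to-\infty$ there. For $d=1$, centering at $\lambda_l$ is valid in that window exactly when $\varepsilon\gg n^{-1/2}$.

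The lower bounds concern $L_n$ itself. Other estimators can converge faster [CD, WR]. We do not claim that the logarithms or the factor $\varepsilon^{-\kappa}$ in Theorem 1 are optimal.

### 1.4 Method

We start from Kumar's idea [K] that a graph Laplacian is a semiclassical operator whose symbol is given by the Fourier transform of the kernel. At wavelengths $h\gg\varepsilon$ it acts like the differential operator, while at $h\asymp\varepsilon$ the whole symbol $s$ is visible. Kumar uses this to recover geodesics. We use it twice, and prove the versions we need.

First, at a wavelength $h$ equal to a large multiple of $\varepsilon$, it yields a Calderón–Zygmund estimate on the random graph (Proposition 8). Second, at wavelength $\varepsilon$, it computes the response of an eigenfunction to a single sample point (Lemma 11). The sum of these responses is a corrector, as in homogenization. Adding the corrector reduces the residual from $\varepsilon^2+m^{-1/2}$ to $\mathcal E$.

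Measuring residuals in a negative norm comes from [GLV], and the interpolation map is in the spirit of [BIK]. Combining leave-one-out with Efron–Stein comes from [LGLS].

Besides the Bernstein and Efron–Stein inequalities, we use three classical facts [A, F, GT]. Throughout, $1<p<\infty$ and $1/p+1/q=1$.

- **(F1)** Eigenfunctions of $\mathcal L$ are $C^3$, and cannot vanish on an open set (Aronszajn's theorem). The map $\mathcal L+1:W^{1,p}(M)\to W^{1,q}(M)^*$ is an isomorphism.
- **(F2)** For $h\le1$ and $j\le2$, the kernel of $e^{-h^2\mathcal L}$ satisfies $|\nabla_x^jk_h(x,y)|\le Ch^{-d-j}e^{-c\operatorname{dist}(x,y)^2/h^2}$.
- **(F3)** The Laplace–Beltrami Green function satisfies $|\nabla_xG(x,y)|\le C\operatorname{dist}(x,y)^{1-d}$.

## 2. Calculus at scale $\varepsilon$

Balls are geodesic, and $\varepsilon,\delta$ are sufficiently small. The letter $K$ denotes a fixed constant, on which other constants may depend.

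For a signed measure $\sigma$, put
$$Df(x,y)=\frac{f(y)-f(x)}\varepsilon,\qquad L_\sigma f(x)=-\frac1\varepsilon\int w\,Df\,d\sigma(y),\qquad E_\sigma(f,g)=\frac12\iint w\,Df\,Dg\,d\sigma\,d\sigma .$$
Also put $E(f,g)=\int\rho^2\nabla f\cdot\nabla g\,dx$. Symmetry of $w$ gives
$$\int fL_\sigma g\,d\sigma'+\int fL_{\sigma'}g\,d\sigma=\iint w\,Df\,Dg\,d\sigma'\,d\sigma. \tag{1}$$
In particular, $\int fL_\sigma g\,d\sigma=E_\sigma(f,g)$.

Call a probability measure $\sigma$ *$\delta$-regular* if $M$ has a finite partition into cells $Q$ of diameter at most $\delta\varepsilon$ with $|\sigma(Q)-\mu(Q)|\le\delta\mu(Q)$. The measure $\mu$ is $\delta$-regular. Bernstein's inequality for the Voronoi cells of a maximal $\delta\varepsilon/2$-separated set gives
$$\mathbb P(\mu_n\text{ is not }\delta\text{-regular})\le C_\delta\varepsilon^{-d}e^{-c_\delta m}. \tag{2}$$

For the rest of this section and the next, $\sigma$ is $\delta$-regular. Then $\int w(x,y)\,d\sigma(y)\asymp1$. If $|F|+\varepsilon|\nabla F|\le1$ on $B(x,3\varepsilon)$, then
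$$\Big|\int w(x,y)F(y)\,d(\sigma-\mu)(y)\Big|\le C\delta. \tag{3}$$
Indeed, by the layer-cake formula it suffices to treat indicator kernels. For these, the cells meeting the discontinuity have total mass $O(\delta\varepsilon^d)$. On each other cell, the oscillation of $wF$ is $O(\delta\varepsilon^{-d})$.

Define the norms
$$\|f\|_p=\|f\|_{L^p(\sigma)},\qquad \|Df\|_p^p=\iint w|Df|^p\,d\sigma\,d\sigma,\qquad \|f\|_{1,p}=\|f\|_p+\|Df\|_p,$$
$$\|g\|_{-1,p}=\sup\{\langle g,f\rangle_\sigma:\|f\|_{1,q}\le1\}.$$
Since $\|f\|_{1,q}\le C\varepsilon^{-1}\|f\|_q$, we have $\|g\|_p\le C\varepsilon^{-1}\|g\|_{-1,p}$.

For $F$ defined on $M$, let $F^*(x)=\sup_{B(x,10\varepsilon)}|F|$. Write $\|F\|_p^*=\|F^*\|_{L^p(\mu)}$ and $\|F\|_{1,p}^*=\|F\|_p^*+\|\nabla F\|_p^*$. Comparing cell by cell gives
$$\begin{gathered}\|F\|_p\le C\|F\|_p^*\le C\|F\|_{L^p(\mu)}+C\varepsilon\|\nabla F\|_p^*,\qquad \|DF\|_p\le C\|\nabla F\|_p^*,\\ \Big|\int FG\,d(\sigma-\mu)\Big|\le C\delta\|F\|_{1,p}^*\|G\|_{1,q}^*.\end{gathered} \tag{4}$$

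Fix $r_0>0$ with $\eta(10r_0)>0$, and a maximal $r_0\varepsilon$-separated set $\{z_a\}$. Let $B_a=B(z_a,2r_0\varepsilon)$ and $B_a'=B(z_a,r_0\varepsilon/4)$. Choose a smooth partition of unity $\varphi_a$, supported in $B_a$, with $\varphi_a=1$ on $B'_a$ and $|\nabla\varphi_a|\le C/\varepsilon$.

Let $f_a$ be the $\sigma$-average of $f$ on $B_a$, and define
$$\bar f=\sum_af_a\varphi_a,\qquad \operatorname{osc}_pf(y)=\Big(\varepsilon^{-d}\int_{B(y,K\varepsilon)}|f-\bar f(y)|^p\,d\sigma\Big)^{1/p}.$$
Write $a\sim b$ if $\operatorname{dist}(z_a,z_b)\le K\varepsilon$, with $K\ge10$. On the support of $w$,
$$D\bar f(x,y)=\sum_{a\sim b}\frac{f_a-f_b}{\varepsilon}\,\varphi_b(x)\varphi_a(y). \tag{5}$$

**Lemma 5.** Each of the quantities
$$\Big(\varepsilon^d\sum_{a\sim b}|f_a-f_b|^p\Big)^{1/p},\quad \|f-\bar f\|_p,\quad \varepsilon\|\nabla\bar f\|_p^*,\quad \|\operatorname{osc}_pf\|_{L^p(\mu)},\quad \varepsilon^{d/p}\sup\operatorname{osc}_pf$$
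is at most $C\varepsilon\|Df\|_p$. Moreover, $\|\bar f\|_p^*\le C\|\bar f\|_{L^p(\mu)}\le C\|f\|_p$.

*Proof.* If $\operatorname{dist}(z_a,z_b)\le3r_0\varepsilon$, then $w\ge c\varepsilon^{-d}$ on $B_a\times B_b$. Jensen's inequality bounds $\varepsilon^d|f_a-f_b|^p$ by $C\varepsilon^p\iint_{B_a\times B_b}w|Df|^p\,d\sigma\,d\sigma$. It bounds $\int_{B_a}|f-f_a|^p\,d\sigma$ by the same expression with $b=a$.

Any $a\sim b$ are joined by a chain of such pairs of bounded length. Now sum, using bounded overlap and $\bar f-f_b=\sum_a(f_a-f_b)\varphi_a$.

For the last assertion, both norms of $\bar f$ are comparable to $(\varepsilon^d\sum|f_a|^p)^{1/p}$, because $\bar f=f_a$ on $B_a'$. This is at most $C\|f\|_p$ by Jensen's inequality. ∎

Average Green's formula for $\bar f$ over $B_a'$, multiply by $\varphi_a(y)$, and sum over $a$. By (F3), this gives a kernel $\Gamma$, independent of $\sigma$, with
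$$\bar f(y)=\frac1{\operatorname{vol}M}\int\bar f\,dx+\int\Gamma(x,y)\cdot\nabla\bar f(x)\,dx,\qquad |\Gamma(x,y)|\le C(\varepsilon+\operatorname{dist}(x,y))^{1-d}. \tag{6}$$
Hölder's inequality then yields
$$\|\bar f\|_\infty\le C\theta\|f\|_{1,2},\qquad \|\bar f\|_\infty\le C\|f\|_{1,p}\quad(p>d). \tag{7}$$
If $g$ is supported in $B(y,K\varepsilon)$, pair it with $f=(f-\bar f(y))+\bar f(y)$. Lemma 5 and (7) give
$$\|g\|_{-1,2}\le C\varepsilon\|g\|_2+C\theta\Big|\int g\,d\sigma\Big|. \tag{8}$$

## 3. Long wavelengths

### 3.1 Consistency

**Lemma 6.**

1. For $\phi\in C^2$ there is a vector field $V_\phi$ with $E_\mu(F,\phi)-E(F,\phi)=\int\nabla F\cdot V_\phi\,dx$ for all $F\in C^1$. It satisfies $|V_\phi|\le C\varepsilon((\nabla\phi)^*+(\nabla^2\phi)^*)$. If $\phi\in C^3$, then $|V_\phi|\le C\varepsilon^2\|\phi\|_{C^3}$.
2. We have $|L_\mu\phi(x)|\le C\sup_{B(x,2\varepsilon)}(|\nabla\phi|+|\nabla^2\phi|)$. For $u,\phi\in C^3$, uniformly on $M$,
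$$b_\phi:=L_\mu\phi-\mathcal L\phi=O(\varepsilon),\qquad \int w\,Du\,D\phi\,d\mu(y)=2\rho\nabla u\cdot\nabla\phi+O(\varepsilon).$$
3. For $u,\phi\in C^3$, we have $E_\mu(u,\phi)=E(u,\phi)+\varepsilon^2\mathcal A(u,\phi)+o(\varepsilon^2)$.

*Proof.* Fix $t\in[0,1]$ and parametrize nearby pairs by $x=\exp_z(-t\varepsilon v)$ and $y=\exp_z((1-t)\varepsilon v)$, with $|v|\le2$. The geodesic flow preserves $dv\,dz$, so
$$w\,d\mu(x)\,d\mu(y)=\eta(|x-y|/\varepsilon)\,\rho(x)\rho(y)\,J\,dv\,dz. \tag{9}$$
Here $J=1-\frac{\varepsilon^2}6\operatorname{Ric}(v,v)+O(\varepsilon^3)$ is the Jacobian of the exponential map. Since $(1-C\varepsilon^2)|v|\le|x-y|/\varepsilon\le|v|$ and $\eta$ is monotone,
$$\int\big|\eta(|x-y|/\varepsilon)-\eta(|v|)\big|\,dv\le C\varepsilon^2. \tag{10}$$

(1) Write $DF$ as the integral of the derivative of $F$ along the geodesic, and use (9) for each $t$. This gives the identity, with
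$$V_\phi(z)=\frac12\int_0^1\!\!\int\eta(|x-y|/\varepsilon)\,v\,D\phi(x,y)\,\rho(x)\rho(y)J\,dv\,dt-\rho^2\nabla\phi(z).$$
Apply (10) and Taylor's formula. The terms of order zero cancel by the normalization of $\eta$, which gives the first bound. The terms of order $\varepsilon$ are odd in $v$, which gives the second.

(2) Take $t=0$ and use (10) and Taylor's formula again. In $L_\mu\phi$, the term of order $\varepsilon^{-1}$ is odd in $v$. The next term integrates to $-\rho\Delta\phi-2\nabla\rho\cdot\nabla\phi=\mathcal L\phi$. In the last integral, $Du\,D\phi=\partial u\,\partial\phi+O(\varepsilon)$.

(3) Take $t=1/2$. Then
$$Du=\partial u+\tfrac{\varepsilon^2}{24}\partial^3u+o(\varepsilon^2),\qquad \rho(x)\rho(y)=\rho^2+\tfrac{\varepsilon^2}4\big(\rho\,\partial^2\rho-(\partial\rho)^2\big)+o(\varepsilon^2).$$
Write $v=r\hat v$ with $|\hat v|=1$. Then $r':=|x-y|/\varepsilon=r-\frac{\varepsilon^2}{24}r^3|\mathrm{II}(\hat v,\hat v)|^2+O(\varepsilon^4)$, and this expansion can be differentiated in $r$.

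The radial part of the leading term is $\eta(r')r^{d+1}dr$. Changing variables to $r'$ therefore multiplies that term by $1+\frac{d+4}{24}\varepsilon^2|\mathrm{II}(v,v)|^2/|v|^2+O(\varepsilon^4)$.

Finally, integration by parts along the geodesic flow gives
$$\int\eta\rho^2(\partial u\,\partial^3\phi+\partial^3u\,\partial\phi)=\int\eta\big(\partial^2(\rho^2)\,\partial u\,\partial\phi-2\rho^2\,\partial^2u\,\partial^2\phi\big).$$
Collecting the terms of order $\varepsilon^2$ gives $\mathcal A$. ∎

**Lemma 7.** For $\phi\in C^2$, put $T_q(\phi)=(\delta+\varepsilon)\|\nabla\phi\|_q^*+\varepsilon\|\nabla^2\phi\|_q^*$. Then
$$\|L_\sigma\phi\|_q\le C\varepsilon^{-1}T_q(\phi),\qquad |E_\sigma(f,\phi)-E(\bar f,\phi)|\le C\|Df\|_p\,T_q(\phi).$$

*Proof.* The first bound follows from (3) and Lemma 6(2). Together with Lemma 5, it controls $E_\sigma(f-\bar f,\phi)=\langle f-\bar f,L_\sigma\phi\rangle_\sigma$.

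Applying (3) in each variable gives
$$\Big|\iint w\,D\phi\,\varphi_b(x)\varphi_a(y)\,d(\sigma\otimes\sigma-\mu\otimes\mu)\Big|\le C\delta\varepsilon^d\inf_{B_a}(\nabla\phi)^*.$$
By (5), Hölder's inequality and Lemma 5, this controls $E_\sigma(\bar f,\phi)-E_\mu(\bar f,\phi)$. Lemma 6(1) controls $E_\mu(\bar f,\phi)-E(\bar f,\phi)$. ∎

### 3.2 A Calderón–Zygmund estimate on the graph

**Proposition 8.** For $1<p<\infty$ there are $\delta,C>0$ such that, if $\varepsilon\le\delta^2$ and $\sigma$ is finitely supported and $\delta$-regular, then
$$\|f\|_{1,p}\le C\|(L_\sigma+1)f\|_{-1,p}\quad\text{for all }f.$$

*Proof.* The operator $L_\sigma$ is symmetric, so by duality we may assume $p\le2$.

We first recall an inequality that holds for general Markov generators [CoD, Du]:
$$\|Dg\|_p^2\le C\|g\|_p\|L_\sigma g\|_p. \tag{11}$$
To prove it, use $(a-b)(|a|^{p-2}a-|b|^{p-2}b)\ge(p-1)(a-b)^2(|a|+|b|)^{p-2}$ to get
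$$Z:=\iint w|Dg|^2(|g(x)|+|g(y)|)^{p-2}\,d\sigma\,d\sigma\le C\langle L_\sigma g,|g|^{p-2}g\rangle_\sigma\le C\|L_\sigma g\|_p\|g\|_p^{p-1}.$$
Hölder's inequality gives $\|Dg\|_p^2\le CZ\|g\|_p^{2-p}$, and (11) follows.

Now put $h=\varepsilon/\delta\le\delta$ and $S=e^{-h^2\mathcal L}$. In the rest of the proof, constants do not depend on $\delta$. We use (F2), the identity $S1=1$, and the Poincaré inequality $\iint_{\operatorname{dist}\le r}|g(x)-g(y)|^t\,dx\,dy\le Cr^{d+t}\|\nabla g\|_{L^t}^t$. Since $h\ge\varepsilon$, these give, for $t\in\{p,q\}$ and $j=1,2$,
$$\|Sg\|_t^*\le C\|g\|_{L^t},\qquad \|\nabla^jSg\|_t^*\le Ch^{1-j}\|\nabla g\|_{L^t},\qquad \|g-Sg\|_{L^t}\le Ch\|\nabla g\|_{L^t}. \tag{12}$$
In particular, $T_t(Sg)\le C\delta\|\nabla g\|_{L^t}$.

Let $N=\|f\|_{1,p}$ and $G=\|(L_\sigma+1)f\|_{-1,p}$. For $\|g\|_{W^{1,q}}\le1$, Lemmas 5 and 7, together with (4), give
$$\begin{aligned}E(S\bar f,g)+\langle S\bar f,g\rangle_\mu&=E(\bar f,Sg)+\langle\bar f,Sg\rangle_\mu\\&=\langle(L_\sigma+1)f,Sg\rangle_\sigma+O(\delta N)=O(G+\delta N).\end{aligned}$$
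By (F1), $Y:=\|S\bar f\|_{W^{1,p}}\le C(G+\delta N)$.

Set $F=S(S\bar f)$. By (12), (4) and Lemmas 5 and 7,
$$\|F\|_{1,p}\le CY,\qquad \|L_\sigma F\|_p\le CY/h,\qquad \|f-F\|_p\le ChN .$$
Also $\|L_\sigma f\|_p\le CG/\varepsilon+N$. Applying (11) to $f-F$ gives
$$\|D(f-F)\|_p^2\le ChN\,(G/\varepsilon+N+Y/h)\le CN(G/\delta+\delta N).$$
Therefore
$$N\le CG+C\sqrt{NG/\delta}+C\sqrt\delta\,N.$$
Fix $\delta$ so that $C\sqrt\delta\le1/2$. Then $N\le C'G$. ∎

### 3.3 Spectral stability

Let $\Omega$ be the event that $\mu_n$ is $\delta$-regular. Let $\Pi$ be the orthogonal projection onto the span of $\{\hat u_l:l\in I\}$.

**Lemma 9.** Fix $p\ge2$. If $\delta$ and $\varepsilon$ are small enough, then on $\Omega$, with $\sigma=\mu_n$,
$$\|\hat u_l\|_{1,p}\le C\quad(l\in I),\qquad \|(1-\Pi)f\|_{1,p}\le C\|(L_n-\lambda)f\|_{-1,p}. \tag{13}$$
Moreover, every normalized $u\in\mathcal V$ satisfies
$$\|u-\Pi u\|_2+\big|\|u\|_2-1\big|\le C(\delta+\varepsilon). \tag{14}$$

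*Proof.* We first show that $\hat\lambda_j\to\lambda_j$ for each $j$, along any sequence of regular configurations with $\delta,\varepsilon\to0$.

By (3), (4), Lemma 6 and min–max, $\limsup\hat\lambda_j\le\lambda_j$. Lemma 5 then shows that the interpolants of the $\hat u_j$ are bounded in $H^1(M)$. Pass to a subsequence on which they converge weakly in $H^1$ and strongly in $L^2$, and on which the eigenvalues converge. The limits are orthonormal by (4) and Lemma 5. By Lemma 7 they are eigenfunctions, with eigenvalues $\lim\hat\lambda_j$. Hence $\lim\hat\lambda_j\ge\lambda_j$.

Thus, for small $\delta,\varepsilon$, the $\hat\lambda_j$ with $j\in I$ are bounded, and the others stay a fixed distance from $\lambda$. The spectral theorem gives (13) for $p=2$.

For $p>2$, Lemma 5 and the compactness of $W^{1,p}(M)\subset L^p(M)$ give $\|f\|_p\le(C\varepsilon+t)\|f\|_{1,p}+C_t\|f\|_2$ for every $t>0$. With Proposition 8, this yields
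$$\|f\|_{1,p}\le C\big(\|(L_n-z)f\|_{-1,p}+\|f\|_2\big)$$
for $z$ in any bounded set. Taking $z=\hat\lambda_l$ proves the first bound in (13). It follows that $\Pi$ is bounded in $\|\cdot\|_{-1,p}$. Applying the last display to $(1-\Pi)f$ with $z=\lambda$, and using the case $p=2$, proves the second bound.

Finally, Lemmas 5 and 7 and (4) give $\|(L_n-\lambda)u\|_{-1,2}\le C(\delta+\varepsilon)$. Now (13) and (4) give (14). ∎

## 4. The response to one sample point

In this section $\sigma=\mu$. The resolvent $R=(L_\mu+1)^{-1}$ is defined pointwise on bounded Borel functions by a Neumann series. It is symmetric, and $\|Rg\|_{1,2}\le C\|g\|_{-1,2}$.

For $u\in C^3$ and $y\in M$, put
$$\xi_y^u(x)=\varepsilon^{-2}w(x,y)(u(x)-u(y)),\qquad \psi_y^u=R\xi_y^u .$$
We drop the superscript when $u$ is clear. Note that $\int\xi_y\,d\mu=-L_\mu u(y)=O(1)$.

For a function $H$ on $M$, define
$$[H]=\|H\|_{L^2(\mu)}+\varepsilon^{d/2}\sup|H|.$$

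**Lemma 10.** With $[\,\cdot\,]$ taken in the variable $y$, and for $|x-x'|\le\varepsilon$,
$$[\langle\xi_y,f\rangle_\mu]\le C\|f\|_{1,2},\qquad [\psi_y(x)]\le C\theta,\qquad [D\psi_y(x,x')]\le C\varepsilon^{-d/2}.$$

*Proof.* We have $|\langle\xi_y,f\rangle_\mu|\le C\varepsilon^{-1}\operatorname{osc}_2f(y)+C|\bar f(y)|$. Lemma 5 and (7) give the first bound.

Let $a(x)=\int w(x,\cdot)\,d\mu$ and $\pi_x=w(x,\cdot)/a(x)$. The equation for $\psi_y$ reads
$$\psi_y(x)=\langle\xi_y,R\pi_x\rangle_\mu+\frac{\varepsilon^2}{a(x)}\big(\xi_y(x)-\psi_y(x)\big).$$
By (8), $\|\pi_x\|_{-1,2}\le C\theta$ and $\|\pi_x-\pi_{x'}\|_{-1,2}\le C\varepsilon^{1-d/2}$. Also $[\varepsilon^2\xi_y(x)]\le C\varepsilon^{1-d/2}\le C\theta$.

The first bound now gives the second, after absorbing the term $\varepsilon^2\psi_y(x)/a(x)$. Subtracting the equations at $x$ and $x'$ gives the third. ∎

**Lemma 11.** For $u,\phi\in C^3$, the quantity $\varepsilon^d\langle R\xi_y^u,\xi_y^\phi\rangle_\mu$ is uniformly bounded. For each $y$ it converges to $\beta\,\nabla u(y)\cdot\nabla\phi(y)$ as $\varepsilon\to0$.

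*Proof.* Boundedness follows from Lemma 10, which gives $\|\xi_y\|_{-1,2}\le C\varepsilon^{-d/2}$. By polarization we may take $\phi=u$. Work in normal coordinates at $y$.

On $\mathbb R^d$, the operator $\Lambda\Psi(v)=\int\eta(|v-v'|)(\Psi(v)-\Psi(v'))\,dv'$ has symbol $s$. Put
$$\|g\|_s^2=(2\pi)^{-d}\int|\hat g|^2/s,\qquad \Xi(v)=\eta(|v|)\,v\cdot\nabla u(y).$$
Then $\hat\Xi=-i\nabla u(y)\cdot\nabla s$. Since $s$ is radial, $\|\Xi\|_s^2=\beta|\nabla u(y)|^2$.

Fix $t>0$. Multiplication by $\sqrt s$ is bounded on $L^2$ and has dense range. Hence there is a real $\Psi\in C_c^\infty$ for which $r=\Xi-\Lambda\Psi$ satisfies $\|r\|_s\le t$. The function $r$ is bounded, compactly supported, and has integral zero. Define
$$F(x)=\rho(y)^{-1}\varepsilon^{1-d/2}\Psi(x/\varepsilon),\qquad r^\varepsilon(x)=\varepsilon^{-1-d/2}r(x/\varepsilon),\qquad g=\varepsilon^{d/2}\xi_y-L_\mu F-r^\varepsilon .$$

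The function $g$ is supported in a ball $B(y,K\varepsilon)$, with $K$ depending on $\Psi$. Since $\eta$ is continuous almost everywhere, rescaling and dominated convergence give $\varepsilon\|g\|_2\to0$. Each of the three terms in $g$ has $\mu$-integral $O(\varepsilon^{d/2})$. So (8) gives $\|g\|_{-1,2}\to0$. Also $\|F\|_2\to0$.

Next we bound $r^\varepsilon$. Lemma 5 gives $|\langle r^\varepsilon,f-\bar f\rangle_\mu|\le C\|r\|_{L^2}\|Df\|_2$. Multiply $\bar f$ by the coordinate density of $\mu$ and by a fixed cutoff in the chart. Plancherel's theorem then gives $|\langle r^\varepsilon,\bar f\rangle_\mu|\le C\|r\|_{\dot H^{-1}}\|f\|_{1,2}$. Since $s\le C\min(1,|\omega|^2)$, we obtain $\|r^\varepsilon\|_{-1,2}\le Ct$ for small $\varepsilon$, with $C$ independent of $\Psi$.

Thus $\|\varepsilon^{d/2}\xi_y-(L_\mu+1)F\|_{-1,2}\le Ct+o(1)$. The triangle inequality for the norm $\langle R\,\cdot,\cdot\rangle_\mu^{1/2}$ gives
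$$\Big|\big(\varepsilon^d\langle R\xi_y,\xi_y\rangle_\mu\big)^{1/2}-\langle(L_\mu+1)F,F\rangle_\mu^{1/2}\Big|\le Ct+o(1).$$
After rescaling, $\langle(L_\mu+1)F,F\rangle_\mu\to\int\Psi\Lambda\Psi=\|\Lambda\Psi\|_s^2$. Since $\|\Lambda\Psi\|_s$ is within $t$ of $\|\Xi\|_s$, letting $t\to0$ finishes the proof. ∎

## 5. The random corrector

From now on $\sigma=\mu_n$ and $m\ge\log n\ge1$. The number $\delta$ is fixed and small enough for Lemma 9 with the exponent $p$ in use.

Write $Z\prec a$ if $\|Z\mathbf 1_\Omega\|_{L^P(\mathbb P)}\le C_Pa$ for every finite $P$. Estimates for expressions linear or bilinear in $u,\phi$ extend to bounded random elements of a fixed finite-dimensional space, by expansion in a basis. We use this without further comment.

**Lemma 12.** Let $k\ge0$. Suppose $H(x_1,\dots,x_k,z)$ vanishes unless all the $x_i$ lie in a given ball of radius $K\varepsilon$, and that $[H(x,\cdot)]\le a$ for all $x$. Then, for every finite $P$,
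$$\Big\|\varepsilon^{-kd}\int H\,d\nu^{\otimes(k+1)}\Big\|_{L^P(\mathbb P)}\le C_P\,a\,n^{-1/2}m^{-k/2}.$$
The same bound holds conditionally on one or two of the sample points.

*Proof.* Put $\tilde H=\varepsilon^{d/2}H/a$, so that $|\tilde H|\le1$ and $\int\tilde H(x,z)^2\,d\mu(z)\le\varepsilon^d$. Take $P$ even and put $N=P(k+1)$. The moment–cumulant formula gives
$$\mathbb E\Big(\int\tilde H\,d(n\nu)^{\otimes(k+1)}\Big)^P=\sum_{\mathcal P}\int\tilde H^{\otimes P}\,d\bigotimes_{S\in\mathcal P}\kappa_S .$$
The sum runs over partitions of the $N$ variables, and $\kappa_S$ is the cumulant measure of $n\nu$ of order $|S|$.

For singletons, $\kappa_S=0$. For $|S|\ge2$, additivity of cumulants shows that $\kappa_S$ is $n$ times a fixed linear combination of laws of tuples $(X_{i(s)})_{s\in S}$. Hence every one-variable marginal of $|\kappa_S|$ is at most $Cn\mu$.

First integrate the blocks consisting only of $z$-variables, keeping the other variables fixed. Different such blocks involve different copies of $\tilde H$. By Cauchy–Schwarz on two of its copies, each block contributes at most $Cn\varepsilon^d=Cm$. Every remaining block contains a variable confined to the ball, so it also contributes at most $Cm$.

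There are at most $N/2$ blocks, so the moment is at most $Cm^{N/2}$. Undoing the normalization gives the claim.

After conditioning on at most two points, singleton cumulants have total variation at most $4$, and the other bounds are unchanged. There are still at most $N/2$ blocks of size at least two. ∎

For $\phi\in C^3$, define
$$\zeta_\phi=L_\nu\phi=\int\xi^\phi_y\,d\nu(y),\qquad \chi_\phi=-R\zeta_\phi=-\int\psi^\phi_y\,d\nu(y),\qquad U_\phi=\phi+\chi_\phi .$$
Note that $\varepsilon L_\nu\chi(x)=\iint w(x,y)D\psi_z(x,y)\,d\nu(y)\,d\nu(z)$. Apply Lemmas 10 and 12 at fixed points, or conditionally at sample points, and integrate the moment bounds. For every finite $p$ this gives
$$\|\chi\|_p+\|\chi\|_{L^p(\mu)}\prec\tau,\qquad \|\chi\|_{1,p}\prec m^{-1/2},\qquad \varepsilon\|L_\nu\chi\|_p\prec m^{-1}. \tag{15}$$

**Proposition 13.** For $\phi\in C^3$ and $p\ge2$,
$$\|b_\phi\|_{-1,p}\prec\mathcal E,\qquad \|L_nU_\phi-\mathcal L\phi\|_{-1,p}\prec\mathcal E.$$

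*Proof.* Since $L_\mu\chi=-\zeta-\chi$, we have
$$L_nU_\phi-\mathcal L\phi=b_\phi+L_\nu\chi-\chi .$$
The last term is covered by (15). Let $\|f\|_{1,q}\le1$. All the bounds below are uniform in $f$.

*The term $b=b_\phi$.* Write
$$\langle b,f\rangle_{\mu_n}=\langle b,f-\bar f\rangle_{\mu_n}+\int b\bar f\,d\mu+\int b\bar f\,d\nu .$$
The first two terms are $O(\varepsilon^2)$ by Lemmas 5 and 6. By (6), the third is at most
$$C\Big|\int b\,d\nu\Big|+C\Big\|\int\Gamma(\cdot,y)b(y)\,d\nu(y)\Big\|_{L^p(\mu)}.$$
Since $[\Gamma(x,\cdot)]\le C\theta$ and $|b|\le C\varepsilon$, Lemma 12 shows that this is $\prec\varepsilon\tau$.

*The term $L_\nu\chi$.* By Lemma 5 and (15), $\langle f-\bar f,L_\nu\chi\rangle_{\mu_n}\prec m^{-1}$.

Apply (1) to the measures $\nu$ and $\mu+\nu/2$, and substitute $L_\mu\chi=-\zeta-\chi$. This gives
$$\langle\bar f,L_\nu\chi\rangle_{\mu_n}=\iint w\,D\bar f\,D\chi\,d(\mu+\tfrac12\nu)(x)\,d\nu(y)+E_\nu(\bar f,\phi)+\int\bar f\chi\,d\nu .$$
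The last term is $\prec\tau$ by Hölder's inequality and (15). By (5), the first two terms sum to $\varepsilon^d\sum_{a\sim b}\varepsilon^{-1}(f_a-f_b)Z_{ab}$, where
$$Z_{ab}=\varepsilon^{-d}\iint w\,\varphi_b(x)\varphi_a(y)\Big(D\chi\,d\mu\,d\nu+\tfrac12D\chi\,d\nu\,d\nu+\tfrac12D\phi\,d\nu\,d\nu\Big).$$

Insert $D\chi=-\int D\psi_z\,d\nu(z)$. The three terms then have the form in Lemma 12 with $k=1,2,1$ respectively. In each case Lemma 10 or a direct estimate gives $[H(x,\cdot)]\le C\varepsilon^{-d/2}$. Hence $Z_{ab}\prec m^{-1}$.

There are $O(\varepsilon^{-d})$ pairs $a\sim b$. By Hölder's inequality and Lemma 5, the sum is at most $C(\varepsilon^d\sum_{a\sim b}|Z_{ab}|^p)^{1/p}\prec m^{-1}$. ∎

**Proposition 14.** For each $l\in I$ there is a random normalized $u_l\in\mathcal V$ such that
$$\hat u_l=u_l+\chi_{u_l}+r_l,\qquad \|r_l\|_{1,p}\prec\mathcal E .$$

*Proof.* Work on $\Omega$. By (14), $\Pi$ maps $\mathcal V$ bijectively onto the range of $\Pi$. So $\hat u_l=\Pi v$ for some $v\in\mathcal V$ with $\frac12\le\|v\|_{L^2(\mu)}\le2$. Then
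$$\hat u_l-U_v=-(1-\Pi)U_v-\Pi\chi_v .$$
Proposition 13 and (15) give $\|(L_n-\lambda)U_v\|_{-1,p}\prec\mathcal E$. By (13), we also have $\|\Pi\chi_v\|_{1,p}\le C\|\chi_v\|_2\prec\tau$. Using (13) again, $\|\hat u_l-U_v\|_{1,p}\prec\mathcal E$.

It follows that $\|v\|_2-1\prec\mathcal E$. Since $\int v^2\,d\nu\prec n^{-1/2}$, also $\|v\|_{L^2(\mu)}-1\prec\mathcal E$. Take $u_l=v/\|v\|_{L^2(\mu)}$. Off $\Omega$, choose $u_l$ arbitrarily. ∎

**Proposition 15.** For $u\in\mathcal V$ and $\phi\in C^3$, put
$$Q(u,\phi)=\langle(L_n-\lambda)U_u,U_\phi\rangle_{\mu_n}-\langle\chi_u,(\mathcal L-\lambda)\phi\rangle_{\mu_n}.$$
Then $Q(u,\phi)\prec\varepsilon^2+m^{-1}+n^{-1/2}$. Along admissible sequences,
$$Q(u,\phi)=\mathcal H(u,\phi)+o_{\mathbb P}(\varepsilon^2+m^{-1}).$$

*Proof.* Expand, using the symmetry of $L_n$, with all inner products in $L^2(\mu_n)$:
$$Q=\langle(L_n-\lambda)u,\phi\rangle+\langle\chi_u,\zeta_\phi\rangle+\langle\chi_u,b_\phi\rangle+\langle(L_n-\lambda)U_u,\chi_\phi\rangle .$$
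By (15) and Proposition 13, the last two terms are $\prec m^{-1/2}\mathcal E$. This is at most $(m^{-1/2}+\varepsilon^{1/2})(\varepsilon^2+m^{-1})$.

For the first two terms, write $\mu_n=\mu+\nu$ and use Lemma 6:
$$\langle(L_n-\lambda)u,\phi\rangle=\varepsilon^2\mathcal A(u,\phi)+o(\varepsilon^2)+\int\big(\Phi_{u,\phi}+O(\varepsilon)\big)\,d\nu+\iint H_1\,d\nu\,d\nu,$$
$$\langle\chi_u,\zeta_\phi\rangle=-\iint H_2\,d\nu\,d\nu+E_\nu(\chi_u,\phi).$$
Here $H_1=\frac12w\,Du\,D\phi$ and $H_2(y,z)=\langle R\xi_y^u,\xi_z^\phi\rangle_\mu$. The $O(\varepsilon)$ term is a deterministic function, so it contributes $\prec\varepsilon n^{-1/2}\le\varepsilon^{d/2}(\varepsilon^2+m^{-1})$.

Both kernels satisfy $[H_i(y,\cdot)]\le C\varepsilon^{-d/2}$. For $H_2$ this follows by applying the first bound of Lemma 10 twice. Localize one variable with $\sum\varphi_a=1$ and apply Lemma 12 to each piece. This gives
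$$\iint H_i\,d\nu\,d\nu\prec m^{-1},\qquad E_\nu(\chi_u,\phi)\prec m^{-3/2},$$
and proves the first assertion.

For the second, let $\tilde H_i$ be $H_i$ centered in each variable. Then $\iint H_i\,d\nu\,d\nu=n^{-2}\sum_{j,k}\tilde H_i(X_j,X_k)$. Off-diagonal terms belonging to different unordered pairs are uncorrelated, and the diagonal terms are independent. Therefore
$$\iint H_i\,d\nu\,d\nu=\frac1n\int H_i(y,y)\,d\mu(y)+O_{L^2(\mathbb P)}\big(n^{-1}\varepsilon^{-d/2}+n^{-3/2}\varepsilon^{-d}\big).$$
The error is $o(m^{-1})$. The kernel $H_1$ vanishes on the diagonal. For $H_2$, Lemma 11 and dominated convergence give
$$\langle\chi_u,\zeta_\phi\rangle_{\mu_n}=-\frac\beta m\mathcal B(u,\phi)+o_{\mathbb P}(m^{-1}). \tag{16}$$
This completes the proof. ∎

## 6. Proofs of the theorems

By Propositions 13 and 14, for $i,j\in I$,
$$(\hat\lambda_i-\lambda)\delta_{ij}-Q(u_i,u_j)\prec\mathcal E^2,\qquad \langle u_i,u_j\rangle_\mu-\delta_{ij}\prec\mathcal E . \tag{17}$$
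For the first bound, insert $\hat u_i=U_{u_i}+r_i$ into $\langle(L_n-\lambda)\hat u_i,\hat u_j\rangle_{\mu_n}$. Each term containing an $r$ pairs a quantity $\prec\mathcal E$ in $\|\cdot\|_{1,2}$ with one $\prec\mathcal E$ in $\|\cdot\|_{-1,2}$. The second bound follows from the orthonormality of the $\hat u_i$. Note also that
$$\mathcal E^2\le C(\varepsilon^4+m^{-2}+\varepsilon/m).$$

### Proof of Theorem 1

We may assume $\kappa\le1/2$ and $p>d/\kappa$. Off $\Omega$, all the left sides are at most $Cn^3$, while the right sides are at least $1/n$. By (2), that event is negligible when $m\ge C\log n$ with $C$ large. So it suffices to prove the bounds in the sense of $\prec$.

Part (a) follows from (17) and Proposition 15. Part (b) follows from Proposition 14 and (15), with $u=u_l$ and $e=\chi+r$.

For (c) and (d), condition on one or two sample points. For $t\ge1$, Bernstein's inequality gives
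$$\Big|\int H\,d\nu\Big|\le C[H]\,n^{-1/2}\big(\sqrt t+t/\sqrt m\big)$$
with probability at least $1-2e^{-t}$. Use Lemma 10, a union bound, and $m\ge\log n$. With maxima over sample points, and over pairs of them within distance $\varepsilon$, we obtain
$$\max|\chi|\prec\tau\sqrt{\log n},\qquad \max|D\chi|+\varepsilon\max|\zeta|\prec\sqrt{\log n/m}. \tag{18}$$

Let $a_n(x)=\int w(x,\cdot)\,d\mu_n\asymp1$, and let $\mathsf Pf(x)=a_n(x)^{-1}\int w(x,\cdot)f\,d\mu_n$. At the sample points,
$$e=\mathsf P\chi+\mathsf Pr+\frac{\varepsilon^2}{a_n}L_ne,\qquad L_ne=\hat\lambda_le+(\hat\lambda_l-\lambda)u-b_u-\zeta_u . \tag{19}$$
By Lemma 5, for $|x-y|\le\varepsilon$,
$$|\mathsf Pr(x)-\bar r(y)|\le C\operatorname{osc}_pr(y)\le C\varepsilon^{1-d/p}\|Dr\|_p .$$
With (7), this gives $\max|\mathsf Pr|\prec\mathcal E$ and $\max|D\mathsf Pr|\prec\varepsilon^{-\kappa}\mathcal E$.

Take maxima in (19), use (18), and absorb the term $C\varepsilon^2\max|e|$. This proves (c).

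For (d), take differences in (19). We have $\max|D\mathsf P\chi|\le3\max|D\chi|$ and $\varepsilon\max|L_ne|\prec\mathcal E+\sqrt{\log n/m}$. Since $\varepsilon^{-\kappa}\tau\le m^{-1/2}$, the bound follows. ∎

### Proof of Theorem 2

By (17) and Proposition 15, the matrix $(\mathcal H(u_i,u_j))$ equals $\operatorname{diag}(\hat\lambda_i-\lambda)$ up to $o_{\mathbb P}(\varepsilon^2+m^{-1})$. Orthonormalizing the $u_i$ changes this matrix by $O_{\mathbb P}(\mathcal E^2)$. Weyl's inequality gives the first assertion.

If $m\varepsilon^4\to0$, then $\mathcal E=o(m^{-1/2})$. We have $L_n\chi=-\zeta-b_u+(L_nU_u-\mathcal Lu)$. So (15) and Propositions 13 and 14 give
$$\langle L_ne,e\rangle_{\mu_n}=-\langle\chi,\zeta\rangle_{\mu_n}+o_{\mathbb P}(m^{-1}).$$
Now apply (16). ∎

### Proof of Theorem 3

(1) Let $u\in\mathcal V$ be normalized. With constants independent of $\lambda$,
$$\|\nabla u\|_{L^2}^2\asymp\lambda,\qquad \lambda=\|\mathcal Lu\|_{L^2(\mu)}\le C\big(\|\nabla^2u\|_{L^2}+\|\nabla u\|_{L^2}\big).$$
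Also $\int\eta(|v|)(\partial^2u)^2\,dv\ge c|\nabla^2u|^2$. Hence
$$\mathcal A(u,u)\le-c\lambda^2+C\lambda,\qquad \mathcal B(u,u)\ge c\lambda .$$
For large $\lambda$, the form $\varepsilon^2\mathcal A-\beta\mathcal B/m$ is therefore at most $-c(\varepsilon^2+m^{-1})$ on the unit sphere of $\mathcal V$.

For every $\varepsilon$ we have $\varepsilon^2+m^{-1}\ge n^{-2/(d+2)}$. If $d\ge3$, the random part of $\mathcal H$ is $O_{\mathbb P}(n^{-1/2})$, which is negligible in comparison. If $d=2$, then $\sqrt n$ times the random part converges to a centered Gaussian matrix. Such a matrix lies in any given neighbourhood of zero with positive probability. In both cases Theorem 2 gives the claim.

(2) Let $O,O'$ be the two flat sets. Choose $0\le\gamma\in C_c^\infty(O\cup O')$ that is not identically zero on either. For $u\in\mathcal V$, let $Tu$ be the orthogonal projection of $u/\rho$ onto $\mathcal V$ in $L^2(\gamma\mu)$, and put
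$$\phi_u=\gamma\,(u/\rho-Tu).$$
This function is smooth, linear in $u$, and orthogonal to $\mathcal V$ in $L^2(\mu)$. For normalized $u$,
$$\int u\phi_u\,dx=\int\gamma\,(u/\rho-Tu)^2\,d\mu\ge c>0 .$$
Indeed, if the integral vanished, unique continuation would make $Tu$ equal to two different multiples of $u$. Compactness of the unit sphere makes the bound uniform.

On $O\cup O'$ we have $W=0$ and $-\rho\Delta u=\lambda u$. Integration by parts gives
$$\mathcal A(u,\phi_u)=-\frac{\lambda^2}{24}\Big(\int\eta(|v|)v_1^4\,dv\Big)\int u\phi_u\,dx,\qquad \mathcal B(u,\phi_u)=\lambda\int u\phi_u\,dx .$$
Take $u=u_l$ and $\phi=\phi_u$. By Proposition 15, $Q(u,\phi)\le-c(\varepsilon^2+m^{-1})$ with probability tending to one.

Put $g=(\mathcal L-\lambda)\phi$. Insert $\hat u_l=U_u+r$ into $\langle(L_n-\lambda)\hat u_l,U_\phi\rangle_{\mu_n}$ and use Proposition 13:
$$(\hat\lambda_l-\lambda)\langle\hat u_l,U_\phi\rangle_{\mu_n}=Q(u,\phi)+\langle\hat u_l-u,g\rangle_{\mu_n}+O_{\mathbb P}(\mathcal E^2).$$
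The left side is $O_{\mathbb P}(\mathcal E^2)$, because $\phi\perp\mathcal V$. Hence $\langle\hat u_l-u,g\rangle_{\mu_n}\ge c(\varepsilon^2+m^{-1})$ with probability tending to one.

Since $g\perp\mathcal V$ in $L^2(\mu)$, replacing $u$ by any other normalized element of $\mathcal V$ changes this inner product by $O_{\mathbb P}(n^{-1/2})$, uniformly. The Cauchy–Schwarz inequality finishes the proof. ∎

### Proof of Theorem 4

Let $x=X_n$ and $\sigma'=\frac1n\sum_{j<n}\delta_{X_j}$. Let $(\lambda',u')$ be the $l$-th eigenpair of $L_{\sigma'}=\frac{n-1}nL_{n-1}$, with the same bandwidth, normalized in $L^2(\mu_{n-1})$. Write $(\hat\lambda,\hat u)=(\hat\lambda_l,\hat u_l)$ and $\Phi=\Phi_{u,u}$.

Choose the signs of $\hat u$ and $u'$ so that their empirical inner products with $u$ are nonnegative. Put $e=\hat u-u$ and $e'=u'-u$.

Let $\Omega'$ be the event that both $\mu_n$ and $\mu_{n-1}$ are $\delta$-regular. By (2), its complement has probability smaller than any power of $n$. On $\Omega'$, extend $e'$ to the point $x$ by its interpolant relative to $\mu_{n-1}$, and set $u'(x)=u(x)+e'(x)$.

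For $j<n$, the eigenvalue equation reads
$$\hat\lambda\hat u(X_j)=L_{\sigma'}\hat u(X_j)+\frac{w(x,X_j)}{n\varepsilon^2}\big(\hat u(X_j)-\hat u(x)\big).$$
Multiply by $u'$ and integrate against $\sigma'$. In the last term write $u'(y)=u'(x)+\varepsilon Du'(x,y)$, and use the eigenvalue equation at $x$. This gives the exact identity
$$n(\hat\lambda-\lambda')\langle\hat u,u'\rangle_{\sigma'}=\int w(x,y)\,D\hat u\,Du'\,d\sigma'(y)-\hat\lambda\,\hat u(x)u'(x). \tag{20}$$

Put
$$a=|e(x)|+\Big(\int w(x,y)|De|^4\,d\sigma'(y)\Big)^{1/4},$$
and define $a'$ in the same way from $e'$. By exchangeability,
$$\mathbb E[\mathbf 1_{\Omega'}a^4]\le C\,\mathbb E\big[\mathbf 1_\Omega\|e\|_{1,4}^4\big].$$
This tends to zero by Proposition 14 and (15).

Next, $a'\le|e'(x)|+C\varepsilon^{-1}\operatorname{osc}_4e'(x)$, and $x$ is independent of the first $n-1$ points. Lemma 5, with the same estimates for $n-1$ points, gives $\mathbb E[\mathbf 1_{\Omega'}a'^4]\to0$.

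On $\Omega'$, the right side of (20) differs from
$$\int w(x,y)(Du)^2\,d\sigma'(y)-\lambda u(x)^2$$
by at most $C(a+a'+aa'+|\hat\lambda-\lambda|)$. This tends to zero in $L^2$. The displayed expression in turn differs from $\Phi(x)$ by $O(\varepsilon+m^{-1/2})$ in $L^2$, by Lemma 6(2) and a variance bound.

By (14), with $\delta$ small, $\langle\hat u,u'\rangle_{\sigma'}\ge1/2$ on $\Omega'$. This inner product also tends to one in probability. Off $\Omega'$, the eigenvalues are at most $Cn^3$. Since $\Phi$ is bounded, we conclude that
$$n(\hat\lambda-\lambda')-\Phi(X_n)\to0\quad\text{in }L^2(\mathbb P).$$

Finally, let $Z=\hat\lambda-\int\Phi\,d\mu_n$ and $Z'=\lambda'-\int\Phi\,d\sigma'$. The variable $Z$ is symmetric in the sample, and $Z'$ does not depend on $X_n$. The Efron–Stein inequality gives
$$\operatorname{Var}Z\le n\,\mathbb E(Z-Z')^2=o(1/n).$$
This is the first assertion. The second follows from the classical central limit theorem. ∎
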